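\documentclass[prx,a4paper,aps,twocolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\>{\rangle}
\def\<{\langle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ne}{N_{\rm eff}}

\begin{document}
\title{The Global Precision Limit of Geometric-Phase Metrology with and without a Quantum Switch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A photonic quantum switch has estimated the product of two conjugate displacements with an error below the global Heisenberg limit $1/N$, where $N$ counts the displacement pairs met by all photons, lost ones included. That violation disappears as more photons are sent, and the best attainable precision has been unknown. Here, we determine it theoretically. For any fixed efficiency $\eta$ and visibility $\nu$, single photons reach a worst-case error of order $(\eta\nu^2N)^{-2}$, so the violation grows without bound. For ideal displacements and energy-conserving controls, the optimal error is asymptotically $\pi/(\kappa N^2)$, where $\kappa\ge4/\pi$ is the explicit solution of an isoperimetric problem. When every displacement loses the probe with probability $\gamma$, the optimal error is of order $\gamma^{3/2}N^{-1/2}$, and we find its coefficient to leading order in $\gamma$. Both limits hold under coherent control of the causal order, and both are reached in a fixed order.
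\end{abstract}

\maketitle

Quantum metrology asks how small an estimation error can be made with $N$ queries to an unknown process. For an ordinary phase shift the answer is the Heisenberg limit (HL), of order $1/N$~\cite{GLM}.

Any such statement depends on how resources are counted. Lost photons must be included, as in the unconditional violation of the shot-noise limit by Slussarenko {\it et al.}~\cite{Slussarenko}. So must the repetitions and prior knowledge that the Cram\'er--Rao bound presupposes. G\'orecki {\it et al.}~\cite{pi} showed that including these raises the HL by a factor $\pi$.

Indefinite causal order (ICO), of which the quantum switch~\cite{switch} is the standard example, has reopened the question of scaling. Zhao {\it et al.}~\cite{ZYC} found that a switch of $n$ position and $n$ momentum displacements measures their geometric phase with an error proportional to $n^{-2}$, and Yin {\it et al.}~\cite{Yin} observed this scaling. Guo {\it et al.}~\cite{Guo} then beat $1/N$ with all repetitions and losses counted. Later work extended the advantage to finite dimensions~\cite{Hu}, related it to noncommutativity~\cite{Kong}, and bounded the error in terms of the generator strength accumulated during a protocol~\cite{Wang}. Reference~\cite{Wang} leaves open both noisy dynamics and an estimator valid on a whole parameter interval. Sharp asymptotic limits for ICO strategies are known for finite-dimensional channels~\cite{Kurdzialek,Wei}. They do not apply here, because the displacements themselves pump energy into the probe. The same feature separates this task from the energy-constrained problems of Refs.~\cite{ChenYang,Gorecki}.

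Here, we find the optimal global precision for this task. Theorem~1 removes the ceiling on the photon number in the violation criterion of Ref.~\cite{Guo}, under the same imperfections. Theorem~2 gives the exact asymptotic error for ideal displacements, with a sensitivity higher than that of a single switch of all $N$ pairs. Theorem~3 gives the limit when every displacement is lossy. All three concern the actual worst-case error, with no assumption of unbiasedness and no repetitions outside the budget.

Our protocols all have a definite causal order. This does not contradict the separations in Refs.~\cite{ZYC,Hu}, which compare independent runs that each use every box once. A global budget also permits a box to be used repeatedly within a run, and $1/N$ is then no longer a limit for fixed-order strategies.

\medskip
{\em Global precision with experimental imperfections.---}
There are $n$ pairs of black boxes, $D_{x_j}=e^{-ix_jP}$ and $D_{p_j}=e^{-ip_jX}$, with $X=(a+a^\dag)/\sqrt2$ and $P=i(a^\dag-a)/\sqrt2$. The target is $A=\bar x\bar p$, the product of the two mean displacements. Each box may be used $m$ times, whether or not the photon is detected, and $N=mn$. We write $\delta A$ for the root mean square error (RMSE), maximized over the prior region of the displacements.

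Let $\eta$ be the efficiency of source and detection, $\nu$ the visibility, and $\gamma$ the loss probability in one box. A photon that meets $\ell$ displacement pairs gives the outcomes $\pm$ with probabilities
\begin{equation}\label{fringe}
P_\pm=\tfrac12\eta(1-\gamma)^{2\ell}\,[1\pm\nu\cos(KA+\phi)],
\end{equation}
and is otherwise lost. A {\em single-photon protocol} chooses $\ell$, $K\le\ell^2$ and $\phi$ for each photon, possibly adaptively, subject to $\sum\ell\le N$.

The experiment of Ref.~\cite{Guo} has $\ell=n$ and $K=n^2$, with all loss absorbed into $\eta$. Its Cram\'er--Rao error is $(\eta\nu^2n^3N)^{-1/2}$. In our counting, its criterion for beating $1/N$ therefore reads
\begin{equation}\label{old}
\eta\nu^2n^2/m>1,
\end{equation}
which fails for large $m$.

Deeper fringes are available in a fixed order. A phase-space rotation $e^{-i\vartheta a^\dag a}$ conserves energy, and conjugating a box with it turns the direction of the displacement. Let a qubit $s=\pm1$ control these rotations, and put $Q_s=X\cos\vartheta+sP\sin\vartheta$. For $\ell$ a multiple of $2n$, apply $\ell/2$ position boxes, then $\ell$ momentum boxes, then $\ell/2$ position boxes. This implements
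\begin{equation}\label{loop}
e^{i\ell\bar xQ_s/2}e^{-i\ell\bar pX}e^{-i\ell\bar xQ_s/2}
=e^{-\frac i2 s\ell^2A\sin\vartheta}e^{-i\ell\bar pX}.
\end{equation}
The qubit then shows the fringe (\ref{fringe}) with any $K=\ell^2\sin\vartheta\in[0,\ell^2]$. A loop of this kind was suggested in Ref.~\cite{ZYC} for simulating the switch with trapped ions. We combine it with robust phase estimation~\cite{Higgins,Kimmel,Belliardo}.

\smallskip
{\bf Theorem 1.} {\em Let $A$ lie in a known interval of width $w$, let $2\gamma n\le1$, and set
\begin{equation}\label{Delta}
\Ne=\eta\nu^2N,\quad
\Delta=\max\{\Ne^{-2},\,\gamma^{3/2}\Ne^{-1/2}\}.
\end{equation}
There is a constant $C$, depending only on $n^2w$, such that for $\Ne\ge Cn$ a nonadaptive fixed-order protocol has $\delta A\le C\Delta$. Every single-photon protocol has $\delta A\ge\min\{\Delta/8,w/4\}$.}
\smallskip

All proofs are in the Supplemental Material below. For $\gamma=0$, the model behind Eq.~(\ref{old}), the theorem gives $N\delta A\le C/(\eta^2\nu^4N)$. The global HL is thus violated for every $\eta,\nu>0$ and every $n$ once $m$ is large, by a factor that grows linearly with $m$. For $0<\gamma\ll\eta\nu^2$, the violation peaks at a factor of order $\eta\nu^2/\gamma$.

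\medskip
{\em The exact global limit.---}
We now allow arbitrary probes, ancillas, feedback and final measurements. Energy must be restricted, since squeezing would otherwise make the error arbitrarily small. Let $H=a^\dag a+H_{\rm aux}$, where $H_{\rm aux}\ge0$ includes spare probes and any battery. The initial state has $\<H\>\le E$, and the controls conserve $H$.

The order of the boxes may be controlled coherently~\cite{Wechs}. Call each of the $2N$ permitted uses a {\em slot}. A register holds the set $\K$ of used slots and the slot $k\notin\K$ to be called next. A call applies the box of slot $k$ to the probe, conditioned on this register. Between calls, an $H$-conserving isometry adds $k$ to $\K$ and selects the next slot, possibly in superposition. These {\em strategies} include parallel and adaptive schemes, switches, and superpositions of adaptive schemes.

Fix $n$ and a point $z$ at which all displacements are positive, and let $m\to\infty$. Put $q=\min\{\bar x,\bar p\}/\max\{\bar x,\bar p\}$. Let $\beta_*$ solve $2\beta_*+\sin2\beta_*=\pi/2$, and let $q_*=\beta_*/(\pi/2-\beta_*)\approx0.360$. Define
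\begin{equation}\label{kappa}
\kappa=\begin{cases}
\dfrac{(1+q)^2}{\pi q},&q\ge q_*,\\[3mm]
\dfrac{\sin\alpha}{\alpha}\Big(\dfrac1{\cos\beta}+\dfrac{\sin\beta}{\beta}\Big),&q<q_*,
\end{cases}
\end{equation}
where $\alpha,\beta>0$ satisfy $\alpha+\beta\le\pi/2$ and
\begin{equation}\label{angles}
\frac{\alpha-\sin\alpha\cos\alpha}{\sin^2\alpha}
=\frac{\beta+\sin\beta\cos\beta}{\cos^2\beta},\quad
q=\frac{\beta\sin\alpha}{\alpha\cos\beta}.
\end{equation}
One has $\kappa\ge4/\pi$, with equality at $q=1$.

\smallskip
{\bf Theorem 2.} {\em Let the boxes be ideal and $E=o(N^2)$.

(a) On every neighborhood of $z$, every sequence of strategies obeys
\begin{equation}\label{limit}
\liminf_{N\to\infty}N^2\delta A\ge\pi/\kappa .
\end{equation}

(b) For every $\epsilon>0$ there is a neighborhood of $z$, independent of $N$, on which fixed-order strategies with $E=0$ achieve $\limsup N^2\delta A\le\pi/\kappa+\epsilon$.

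In particular, if the displacements range independently over an interval $[z_{\min},z_{\max}]$ with $0<z_{\min}<z_{\max}$, the optimal error satisfies $N^2\delta A\to\pi^2/4$.}
\smallskip

The constant has a geometric origin. The boxes drive the probe along a phase-space path of length $L=N(\bar x+\bar p)$, and the sensitivity is set by the area swept as seen from the origin. For $q\ge q_*$ the best path is the semicircle of Dido's problem, and $\kappa N^2A=L^2/\pi$ is the area between this path and its mirror image. For $q<q_*$ two circular arcs are needed, so that both displacements are sensed with the right weights. By comparison, two orderings of the bare boxes enclose an area of at most $N^2A$, which corresponds to $\kappa=1$.

The main step in (a) is to show that no quantum control does better than these classical paths. We continue the output state to complex displacements and bound its growth with exponential weights in $H$. The state turns out to be asymptotically band limited, with the bandwidth fixed by the optimal area. The argument of Ref.~\cite{pi} then supplies the factor $\pi$.

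\medskip
{\em Loss in every displacement.---}
Suppose now that each call loses the probe, and its energy, with probability $\gamma\in(0,1)$. The loss is heralded, a fresh probe in its ground state is supplied, and all other operations are ideal. Write $\tau=1-\gamma$ and $\zeta=n^{-1}\sum_j(x_j^2+p_j^2)$.

\smallskip
{\bf Theorem 3.} {\em Let $E=o(N)$. On every neighborhood of $z$, every sequence of strategies obeys
\begin{equation}\label{losslow}
\liminf_{N\to\infty}N\delta A^2\ge
\frac{\gamma^3(\bar x+\bar p)^2}{4\tau(\tau\zeta+2\gamma^2)} .
\end{equation}
For every $\epsilon>0$ there is a neighborhood of $z$ on which fixed-order strategies with $E=0$ achieve}
\begin{equation}\label{lossup}
\limsup_{N\to\infty}N\delta A^2\le
\frac{\gamma^3(\bar x+\bar p)^2}{4\tau^2\zeta}+\epsilon .
\end{equation}

The two coefficients differ by the factor $1+2\gamma^2/(\tau\zeta)$. For equal displacements and weak loss, the optimum is $\delta A\simeq\gamma^{3/2}/\sqrt{2N}$. The lower bound also holds for unheralded loss, which a strategy with heralding can simulate. Entanglement, error correction and coherent control of the order therefore cannot improve the loss scaling of Theorem~1.

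To see the size of the gains, take the parameters of Ref.~\cite{Guo}: $n=30$, $A\approx0.0064$, $\nu=0.989$, and efficiencies $0.715$ before and $0.506$ after the switch. Attributing this drop to the 60 boxes gives $\tau^{60}\approx0.708$ and $\gamma\approx5.7\times10^{-3}$.

The figure of merit in that work is the total Fisher information divided by $N^2$, reported as $3.76$. At the same $N$, the loop (\ref{loop}) with $\ell=2n$ multiplies it by $8\times0.708\times0.989^2\approx5.5$, giving about $21$. Here we charged the transmission and visibility factors twice and assumed lossless routing and controls.

With transmission loss alone, the switch has $N\delta A^2=1/(\tau^{60}n^3)\approx5.2\times10^{-5}$. Since $(\bar x+\bar p)^2\le2\zeta$, the coefficient in Eq.~(\ref{lossup}) is at most about $9.6\times10^{-8}$, an RMSE 23 times smaller. Since $\zeta\ge2A$, this coefficient is within $0.6\%$ of the bound (\ref{losslow}). These figures are evaluations of the formulas, not measurements.

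\medskip
{\em Discussion.---}
We have shown that a fixed inefficiency and a fixed visibility do not cap the violation of the global HL, and we have determined the limits that take its place. They are $\pi/(\kappa N^2)$ for ideal boxes and of order $\gamma^{3/2}N^{-1/2}$ for lossy ones. Coherent control of the order leaves the first coefficient unchanged, and the second unchanged to leading order in $\gamma$. The results agree with Ref.~\cite{Wang}: the boxes supply the energy, so the resource count defined there grows as $N^2$ in the ideal protocols.

We report no experiment. The protocols require qubit-controlled rotations, and that of Theorem~3 also requires couplings between probes. Theorems~2 and~3 are asymptotic in $m$ at fixed $n$, and do not cover process matrices beyond coherent control of the order. The optimal constant in Theorem~1 and the small gap in Theorem~3 remain open.

\onecolumngrid
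\bigskip
\begin{center}{\bf Supplemental Material}\end{center}

We write the box in slot $k$ as $e^{-iz_kQ}$, where $Q$ is $P$ or $X$. It shifts the conjugate quadrature $Q_\perp$, which is $X$ or $-P$ respectively, by $z_k$. We have $a^\dag a=(Q^2+Q_\perp^2-1)/2$. Mixed states are purified with a reference system of zero energy.

\section*{A. Proof of Theorem 1}

{\em Protocol.---}Put $K_j=2^j\min\{\pi/w,n^2\}$ for $j=0,\dots,J$, with $\sqrt{K_J}\le1/\gamma$. Let $\ell_j$ be the least multiple of $2n$ with $\ell_j^2\ge K_j$. Then $\ell_j=O(\sqrt{K_j})$, where implied constants depend only on $n^2w$. Also $\gamma\ell_j\le2$ and $\gamma\le1/2$, so the detection probability obeys $\eta_j=\eta(1-\gamma)^{2\ell_j}\ge\eta/256$.

For a number $B\ge1$, send $M_j=\lceil32(B+J-j)/(\eta_j\nu^2)\rceil$ photons at level $j$ for each of $\phi=0,-\pi/2$. The total cost is
\[
\sum_j2M_j\ell_j\le C_1B\sqrt{K_J}/(\eta\nu^2).
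\]
Score a lost photon as $0$ and the others as $\pm1$. The two sample means estimate $\eta_j\nu\cos K_jA$ and $\eta_j\nu\sin K_jA$. Their polar angle $\hat\varphi_j$ estimates $K_jA$ modulo $2\pi$, with an error $e_j\in(-\pi,\pi]$.

For $\theta\le\pi/2$, the event $|e_j|\ge\theta$ requires one of the means to deviate by at least $\eta_j\nu\sin\theta/\sqrt2$. Each score has variance at most $\eta_j$, so Bernstein's inequality gives
\begin{equation}\label{tail}
\Pr(|e_j|\ge\theta)\le4e^{-M_j\eta_j\nu^2\sin^2\theta/8}\le4e^{-4(B+J-j)\sin^2\theta}.
\end{equation}

Let $\hat A_{-1}$ be the center of the prior interval. Let $\hat A_j$ be the solution of $K_j\hat A_j\equiv\hat\varphi_j\pmod{2\pi}$ nearest to $\hat A_{j-1}$. As long as all $|e_j|<\pi/3$, induction gives $\hat A_j-A=e_j/K_j$. If this condition first fails at level $j$, then
\[
|\hat A_J-A|\le\frac{2\pi}{3K_j}+\sum_{i\ge j}\frac{\pi}{K_i}\le\frac{3\pi}{K_j}.
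\]
Equation~(\ref{tail}) gives $\E e_J^4=O(B^{-2})$. Since $e^3>16$,
\begin{equation}\label{fourth}
\E(\hat A_J-A)^4\le\frac{\E e_J^4}{K_J^4}
+\frac{4(3\pi)^4}{K_J^4}\sum_je^{-3(B+J-j)}16^{J-j}=O(K_J^{-4}B^{-2}).
\end{equation}

Take the largest $J$ with $\sqrt{K_J}\le\min\{1/\gamma,\Ne/C_1\}$, which exists for $\Ne\ge C_1n$. Take $B=\Ne/(C_1\sqrt{K_J})$. The cost is then at most $N$, and the fourth root of Eq.~(\ref{fourth}) is $O(K_J^{-3/4}\Ne^{-1/2})=O(\Delta)$.

{\em Lower bound.---}Take two admissible values $A_0,A_1$ at distance $\Delta'=\min\{w,\Delta/2\}$, and let $\mathcal B=\sum\sqrt{P_0P_1}$ be the overlap of their outcome distributions. The angle $\chi=\arcsin[\nu\cos(KA+\phi)]$ is a $2\pi$-periodic, $\nu$-Lipschitz function of $KA$. For one photon,
\[
1-\mathcal B=\eta(1-\gamma)^{2\ell}\Big(1-\cos\frac{\chi_0-\chi_1}2\Big)
\le\frac{\eta\nu^2}8e^{-2\gamma\ell}\min\{\ell^2\Delta',\pi\}^2 .
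\]
If $\Delta=\Ne^{-2}$, use $\min\{Y,\pi\}^2\le\pi^{3/2}Y^{1/2}$. Otherwise use $\ell^3e^{-2\gamma\ell}\le\gamma^{-3}$. In both cases $1-\mathcal B\le\ell/(2N)$.

By induction on the remaining budget $N'\le N$, any adaptive continuation has overlap at least $1-N'/(2N)$. The full protocol therefore has $\mathcal B\ge1/2$. Finally, the Cauchy--Schwarz inequality gives
\[
\Delta'\mathcal B\le\sum\sqrt{P_0P_1}\,\big(|\hat A-A_0|+|\hat A-A_1|\big)\le2\delta A ,
\]
so $\delta A\ge\Delta'/4$. \hfill$\square$

\section*{B. The constant $\kappa$}

A quarter rotation exchanges the two types of box, so we assume $\bar x\ge\bar p$. Put $L_x=N\bar x$, $L_p=N\bar p$, $L=L_x+L_p$ and $G=\kappa L_xL_p/2$. For $q\ge q_*$ this gives $G=L^2/(2\pi)$.

For $q<q_*$, consider the first equation in (\ref{angles}). Both sides increase continuously from zero; the derivative of the left side is $2(\sin\alpha-\alpha\cos\alpha)/\sin^3\alpha>0$. They agree at $(\alpha,\beta)=(\pi/2-\beta_*,\beta_*)$. The equation thus defines an increasing function $\alpha(\beta)$ on $(0,\beta_*]$ with $\alpha+\beta\le\pi/2$. Along it, the second expression in (\ref{angles}) passes continuously from $0$ to $q_*$, so a solution exists. The proofs below apply to any solution, so all solutions give the same $\kappa$. We have $\kappa\ge4/\pi$ because $\sin\alpha/\alpha\ge2/\pi$ and the bracket in Eq.~(\ref{kappa}) is at least $2\sqrt{\tan\beta/\beta}\ge2$.

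By Eq.~(\ref{angles}) there is an $r_*>0$ such that
\begin{equation}\label{param}
L_x=\frac{r_*\alpha}{\sin\alpha},\qquad L_p=\frac{r_*\beta}{\cos\beta},\qquad
G=\frac{r_*^2}2\,\frac{\alpha-\sin\alpha\cos\alpha}{\sin^2\alpha}
=\frac{r_*^2}2\,\frac{\beta+\sin\beta\cos\beta}{\cos^2\beta}.
\end{equation}

\section*{C. Proof of Theorem 2(a)}

{\em Step 1: one complex displacement.---}For $b>b'\ge0$ and $\xi=\xi_1+i\xi_2$, we claim that
\begin{equation}\label{norm}
\ln\big\|e^{b'H}e^{-i\xi Q}e^{-bH}\big\|\le
\frac{\xi_1^2\tanh b\tanh b'+\xi_2^2}{2(\tanh b-\tanh b')}.
\end{equation}
The auxiliary factor $e^{-(b-b')H_{\rm aux}}$ is a contraction. By rotation we may take $Q=P$. With $c=\xi/\sqrt2$, normal ordering turns the probe factor into
\[
e^{-c^2/2}\,e^{fa^\dag}r^{a^\dag a}e^{ga},\qquad r=e^{b'-b},\quad f=ce^{b'},\quad g=-ce^{-b}.
\]
Let $\mathcal D(\mu)=e^{\mu a^\dag-\mu^*a}$. Comparing matrix elements between coherent states shows that $e^{fa^\dag}r^{a^\dag a}e^{ga}=\Lambda\,\mathcal D(\mu)r^{a^\dag a}\mathcal D(\mu')^\dag$, where
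\[
\mu=\frac{f+rg^*}{1-r^2},\qquad\mu'=\frac{g^*+rf}{1-r^2},\qquad
\ln|\Lambda|=\frac{|f|^2+|g|^2+2r\,{\rm Re}(fg)}{2(1-r^2)}.
\]
The operators $\mathcal D$ are unitary and $\|r^{a^\dag a}\|=1$. The logarithm of the norm of the probe factor is therefore
\[
\ln|e^{-c^2/2}\Lambda|=\frac{|c|^2\cosh(b+b')-{\rm Re}(c^2)\cosh(b-b')}{2\sinh(b-b')},
\]
which equals the right side of Eq.~(\ref{norm}). The weighted operator is locally bounded in $\xi$ and has entire matrix elements, so it is entire.

{\em Step 2: the whole strategy.---}Set $u=v=1$ if $q\ge q_*$, and $u=\tan\alpha$, $v=\cot\beta$ otherwise. In both cases $u\le v$. Put $w_k=u$ for position slots and $w_k=v$ for momentum slots. We restrict the displacements to the line $z_k(1+w_k\lambda)$, on which the target is $A(\lambda)=A(1+u\lambda)(1+v\lambda)$. Denote the output state by $\Psi(\lambda)$. For a fixed $T>0$, define
\[
\rho(t)=\min\Big\{\frac{1+u^2}{t^2+u^2},\frac{1+v^2}{t^2+v^2}\Big\},\quad
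I_T=\int_0^T\!\rho\,dt,\quad S_k=z_k\sqrt{1+w_k^2},\quad S=\sum_kS_k,\quad\Omega=\frac{S^2}{2I_T}.
\]

We first evaluate $\Omega$ as $T\to\infty$. For $q\ge q_*$, we have $I_\infty=\pi$ and $S=\sqrt2L$. For $q<q_*$, the minimum in $\rho$ is the $v$ term when $t<1$ and the $u$ term when $t>1$. Hence $I_\infty=\alpha/(\sin\alpha\cos\alpha)+\beta/(\sin\beta\cos\beta)$, and Eq.~(\ref{param}) gives $S=r_*I_\infty$ and $(u+v)G=r_*^2I_\infty/2$. In both cases
\begin{equation}\label{dual}
\lim_{T\to\infty}\Omega=(u+v)G .
\end{equation}

To each set $\K$ of used slots assign $t_\K\in[0,T]$ through $\int_0^{t_\K}\rho\,dt=(I_T/S)\sum_{k\notin\K}S_k$. For $k\notin\K$, write $t=t_\K$ and $t'=t_{\K\cup\{k\}}$. Since $\tan\theta\ge\theta$ on $[0,\pi/2)$,
\begin{equation}\label{step}
\frac{t-t'}{tt'+w_k^2}=\frac1{w_k}\tan\Big(\arctan\frac t{w_k}-\arctan\frac{t'}{w_k}\Big)
\ge\int_{t'}^t\frac{ds}{s^2+w_k^2}\ge\frac{I_TS_k}{S(1+w_k^2)} .
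\end{equation}

Take $y>0$ with $yT\le1/2$, and define $b_\K$ by $\tanh b_\K=y\,t_\K$. Continue the parameter to $\lambda+iy'$ with $|y'|\le y$. By Eqs.~(\ref{norm}) and (\ref{step}), a call to slot $k$ followed by the change of weight from $e^{b_\K H}$ to $e^{b_{\K\cup\{k\}}H}$ increases the weighted norm by a factor at most $e^{c_k}$, where
\[
c_k=y(1+v|\lambda|)^2\,\frac{S_kS}{2I_T}.
\]
This bound does not depend on $\K$.

Let $\Psi_\K$ be the component of an intermediate state in which the set $\K$ has been used, and consider
\[
\sum_\K e^{-2\sum_{k\in\K}c_k}\,\|e^{b_\K H}\Psi_\K\|^2 .
\]
A call is block diagonal in $(\K,k)$, so it does not increase this quantity. A control is an isometry that preserves both $H$ and the set of used slots, so it leaves the quantity unchanged. At the end all slots have been used and $b_\K=0$. At the start $b_\emptyset\le2yT$. Hence, for an initial vector of norm at most one supported on $H\le E_*$,
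\begin{equation}\label{growth}
\|\Psi(\lambda+iy')\|\le\exp\big[y(1+v|\lambda|)^2\Omega+2yTE_*\big].
\end{equation}
Inserting the weights between the gates also shows that $\Psi$ is an entire function of the parameter.

{\em Step 3: band limitation.---}Set $y=N^{-3/2}$ and $g(\lambda)=(2\pi y^2)^{-1/4}e^{-\lambda^2/(4y^2)}$. Let $F(\omega)$ be the unitary Fourier transform of $g\Psi$. For an initial vector as in Eq.~(\ref{growth}), a contour shift and Plancherel's theorem give
\[
\int e^{\mp2y\omega}\|F\|^2d\omega=\int\|(g\Psi)(\lambda\pm iy)\|^2d\lambda
\le e^{1/2}e^{2y(\Omega+2TE_*)}\int g^2\,e^{2y\Omega(2v|\lambda|+v^2\lambda^2)}d\lambda .
\]
The last integral tends to $1$, because $y^2\Omega=O(1/N)$.

Choose $E_*=o(N^2)$ with $E/E_*\to0$. Fix a small $\epsilon>0$ and put $W=(1+\epsilon)\Omega$. The weight of $\|F\|^2$ outside $[-W,W]$ is $O(e^{-2y(\epsilon\Omega-2TE_*)})$. It tends to zero, since $y\Omega$ grows as $N^{1/2}$.

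The part of the actual initial state above $E_*$ has norm at most $\sqrt{E/E_*}$. The circuit is an isometry for real $\lambda$, so this part changes $F$ by at most that amount in $L^2$. Therefore, for the actual state too,
\begin{equation}\label{band}
\int_{|\omega|>W}\|F\|^2d\omega\to0 .
\end{equation}

{\em Step 4: the error.---}We follow the idea of Ref.~\cite{pi}, allowing for the tails in Eq.~(\ref{band}). Take $\epsilon$ so small that the segment $|\lambda|\le\epsilon$ lies in the given neighborhood and $A(\lambda)$ increases on it. Clip the estimate of $A$ to $[A(-\epsilon),A(\epsilon)]$ and invert $A(\lambda)$ to obtain an estimate of $\lambda$. Its mean squared error under the prior $g^2$ satisfies
\[
R\le\delta A^2/A'(-\epsilon)^2+O(e^{-N}).
\]

After a Naimark dilation, this estimate is a bounded self-adjoint operator $\hat\lambda$. Put $f=\|F\|$, so that $\int f^2=1$. Since $ff'={\rm Re}\<F,F'+i\hat\lambda F\>$,
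\[
R=\int\|(\hat\lambda-\lambda)g\Psi\|^2d\lambda=\int\|F'+i\hat\lambda F\|^2d\omega\ge\int f'^2d\omega .
\]
Let $k_0=(1-\epsilon)\pi/(2W)$. Put $U(\omega)=k_0\tan(k_0\omega)$ on $[-W,W]$, and extend it continuously by constants. Expanding $\int(f'+Uf)^2\ge0$ and integrating by parts gives
\[
\int f'^2\ge\int(U'-U^2)f^2=k_0^2\Big[1-\frac1{\cos^2(k_0W)}\int_{|\omega|>W}f^2\Big]=k_0^2\,[1-o(1)].
\]
Let $N\to\infty$, then $\epsilon\to0$ and $T\to\infty$. With $A'(0)=(u+v)A$ and Eq.~(\ref{dual}), we obtain
\[
\liminf N^2\delta A\ge\frac{\pi AN^2}{2G}=\frac\pi\kappa.\tag*{$\square$}
\]

\section*{D. Proof of Theorem 2(b)}

{\em Step 1: the path.---}We construct a plane curve $\mathbf c$ starting at the origin, made of at most three arcs labeled $x$ or $p$. The two labels have total lengths $L_x$ and $L_p$, and each contributes $G$ to $\int|\mathbf c\times d\mathbf c|$.

On a circle of diameter $R$ through the origin, the point at arc length $R\theta$ lies at distance $R\sin\theta$ from the origin. There $|\mathbf c\times d\mathbf c|=R^2\sin^2\theta\,d\theta$.

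For $q\ge q_*$, take $0\le\theta\le\pi/2$ and $R=2L/\pi$. The total integral is $\pi R^2/4=2G$. Give the label $p$ to a window of angular length $\beta'=\pi q/[2(1+q)]\in[\beta_*,\pi/4]$, and the label $x$ to the rest. At the start of the curve, the window contributes at most $G$. At the end it contributes $R^2(2\beta'+\sin2\beta')/4\ge G$. Some position of the window therefore contributes exactly $G$.

For $q<q_*$, the $x$ arc is $0\le\theta\le\alpha$ with $R=r_*/\sin\alpha$. The $p$ arc is $\pi/2-\beta\le\theta\le\pi/2$ with $R=r_*/\cos\beta$. The first ends and the second starts at distance $r_*$, so a rotation about the origin joins them. Equation~(\ref{param}) gives the required lengths and integrals.

{\em Step 2: a preliminary estimate.---}Fix a small $\epsilon>0$, and spend a fraction $\epsilon$ of the uses of each box as follows. Replacing the momentum boxes in Eq.~(\ref{loop}) by rotated position boxes gives a fringe in $\bar x^2$. A fringe in $\bar p^2$ is obtained in the same way. Apply Sec.~A with $\eta=\nu=1$ and $\gamma=0$, and clip the results to a small rectangle around the mean values at $z$. This gives estimates $\tilde x,\tilde p$, and we put $\tilde A=\tilde x\tilde p$. By Eq.~(\ref{fourth}), the error $\delta=|\bar x-\tilde x|+|\bar p-\tilde p|$ obeys, uniformly on the rectangle,
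\begin{equation}\label{pre}
\E\,\delta^4=O(N^{-8}).
\end{equation}
Implied constants in this section may depend on $\epsilon$, $n$ and $z$.

{\em Step 3: the circuit.---}Group the remaining uses into blocks, each containing all $n$ boxes of one type. Construct the curve of Step~1 at $z$ for the remaining budget, and round its junctions to whole blocks. This fixes the order of the blocks in advance.

Let $\mathbf e_l$ be the unit tangent at the start of block $l$. Let $\tilde z_l$ be $n\tilde x$ or $n\tilde p$, according to the type of the block. Put
\[
\mathbf c_l=\sum_{l'\le l}\tilde z_{l'}\mathbf e_{l'},\qquad h_l=|\mathbf c_{l-1}\times\mathbf e_l|=O(N).
\]
When $(\tilde x,\tilde p)$ are the mean values at $z$, the polygon stays within $O(1)$ of the curve, because the tangent has bounded variation. Changing $(\tilde x,\tilde p)$ by $\epsilon'$ changes each $h_l$ by $O(N\epsilon')$. For a small enough rectangle and all large $N$, we therefore have
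\begin{equation}\label{areas}
\sum_{l\in x}\tilde z_lh_l\ge\tfrac12\Gamma\tilde A,\qquad
\sum_{l\in p}\tilde z_lh_l\ge\tfrac12\Gamma\tilde A,\qquad\Gamma=(1-3\epsilon)\kappa N^2 .
\end{equation}

Suppose first that the preliminary estimates are exact. Start from the vacuum. Before block $l$, rotate the coherent probe to $\<Q_\perp\>=\mathbf c_{l-1}\cdot\mathbf e_l$ and $\<Q\>=s_lh_l$, with a freely chosen sign $s_l$. For either sign, the probe leaves the block at distance $|\mathbf c_l|$ from the origin, so the next rotation is possible. A last rotation and a known phase make the final state independent of the signs.

Let a zero-energy register $j=1,\dots,d-1$ control the signs. Flipping one sign changes $\sum s_l\tilde z_lh_l$ by $O(N)$. By Eq.~(\ref{areas}), for each $j$ we can choose the signs so that the sums over both types equal $(j/d-1/2)\Gamma\tilde A+O(N)$.

Now let the true length of block $l$ be $\tilde z_l+\delta_l$. On the reference coherent state, $Q$ has mean $s_lh_l$ and variance $1/2$. Replacing $e^{-i\delta_lQ}$ by the number $e^{-i\delta_ls_lh_l}$ thus causes an error of norm at most $|\delta_l|/\sqrt2$. By telescoping, the total error is $O(N\delta)$. The phase of branch $j$ is
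\[
\sum_l\delta_ls_lh_l=\Big(\frac jd-\frac12\Big)\Gamma\tilde A\Big(\frac{\bar x-\tilde x}{\tilde x}+\frac{\bar p-\tilde p}{\tilde p}\Big)+O(N\delta)
=\Big(\frac jd-\frac12\Big)\Gamma(A-\tilde A)+O(N\delta+N^2\delta^2).
\]
Up to a global phase and a norm error $O(N\delta)$, the probe therefore decouples and $|j\>$ acquires the factor $e^{-ij\varphi}$, with $\varphi=\Gamma(A-\tilde A)/d$. The term $N^2\delta^2$ is absorbed because a norm error cannot exceed $2$.

{\em Step 4: readout.---}Prepare the register in the sine state~\cite{sine}, with amplitudes $a_j=\sqrt{2/d}\,\sin(\pi j/d)$. Perform the canonical phase measurement, with outcome $\hat\varphi\in(-\pi,\pi]$, and report $\hat A=\tilde A+d\hat\varphi/\Gamma$.

For the decoupled state, the error $\theta$ modulo $2\pi$ has density $|\sum_ja_je^{ij\theta}|^2/2\pi$. Parseval's identity, applied to the first and second differences of $a_j$, gives
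\[
\E|1-e^{i\theta}|^2=4\sin^2\frac\pi{2d},\qquad\E|1-e^{i\theta}|^4=O(d^{-3}).
\]
Hence $\E\theta^4=O(d^{-3})$ and $\E\theta^2\le\pi^2/d^2+O(d^{-3})$.

We have $\hat\varphi-\varphi=\theta$ unless $|\varphi|+|\theta|\ge\pi$. In that case $|\hat\varphi-\varphi|\le2(|\varphi|+|\theta|)^2/\pi$. Equation~(\ref{pre}) gives $\E\varphi^4=O(d^{-4})$, so these events add $O(d^{-3})$ to $\E(\hat\varphi-\varphi)^2$. The norm error of Step~3 adds $O(\E[N\delta(\pi+|\varphi|)^2])=O(1/N)$, again by Eq.~(\ref{pre}). Therefore
\[
\limsup_{N\to\infty}\Gamma^2\delta A^2\le\pi^2+O(1/d).
\]
Taking $\epsilon$ small and then $d$ large proves (b).

{\em The full prior range.---}Part (a), at an interior point with $\bar x=\bar p$, gives the lower bound $\pi^2/4$. For the upper bound, cover $[z_{\min},z_{\max}]^{2n}$ by finitely many neighborhoods from (b), and recall that $\kappa\ge4/\pi$. Use each box $\lceil\sqrt m\rceil$ times on the vacuum and count the output quanta, which are Poissonian with mean $z_k^2/2$. This selects a neighborhood containing the true point, except with probability $e^{-c\sqrt m}$ for some $c>0$. Run the corresponding circuit and clip its estimate to the prior range. The order is now selected classically and remains definite. \hfill$\square$

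\section*{E. Proof of Theorem 3}

{\em Lower bound.---}We combine the purification method of Refs.~\cite{Escher,Kurdzialek} with an energy balance. Shift every displacement by $\lambda$, so that $A'(0)=\bar x+\bar p$. Give each slot its own environment, and dilate its call as
\[
V_k\psi=\sqrt\tau\,(e^{-iz_kQ}\psi)_{\rm probe}\,|{\rm kept}\>|\varnothing\>_{\rm env}
+\sqrt\gamma\,|0\>_{\rm probe}\,|{\rm lost}\>\,(e^{i\tau z_kQ/\gamma}\psi)_{\rm env}.
\]
Here $|\varnothing\>$ is orthogonal to the oscillator states of the environment. The displacement in the second term acts on the environment alone and changes no observable probability.

With a dot denoting $d/d\lambda$, we have $V_k^\dag\dot V_k=0$ and $\dot V_k^\dag\dot V_k=(\tau/\gamma)Q^2$. A call is block diagonal in $(\K,k)$, so the cross terms in $\|\dot\Psi\|^2$ vanish at every step. The purified output therefore obeys
\[
\|\dot\Psi\|^2=\frac\tau\gamma\sum_k\<Q^2\>_k .
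\]
Here $\<\cdot\>_k$ sums the expectation over all components that enter slot $k$, at any time. Each slot is used exactly once, so $\<1\>_k=1$.

Slot $k$ changes the mean energy outside the environments by
\begin{equation}\label{balance}
\tau\Big(z_k\<Q_\perp\>_k+\frac{z_k^2}2\Big)-\frac\gamma2\<Q^2+Q_\perp^2-1\>_k
\le\frac{\tau z_k^2}{2\gamma}+\frac\gamma2-\frac\gamma2\<Q^2\>_k ,
\end{equation}
where we completed the square in $Q_\perp$. The final energy is nonnegative and $\sum_kz_k^2=N\zeta$. Summing over the $2N$ slots gives
\begin{equation}\label{qfi}
\|\dot\Psi\|^2\le\frac{\tau}{\gamma^3}\big[N(\tau\zeta+2\gamma^2)+2\gamma E\big].
\end{equation}

We finish with the van Trees argument~\cite{Gill}. Let $g^2$ be a prior with $g$ smooth and supported near $\lambda=0$. Put $\Phi=g\Psi$, and let $\hat A$ be the clipped and dilated estimator. Integrating the derivative of $\<\Phi,(\hat A-A)\Phi\>$ gives
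\[
\int A'g^2\,d\lambda=2\,{\rm Re}\int\<(\hat A-A)\Phi,\dot\Phi\>\,d\lambda
\le2\,\delta A\Big[\int\big(\dot g^2+g^2\|\dot\Psi\|^2\big)d\lambda\Big]^{1/2}.
\]
Insert Eq.~(\ref{qfi}), let $N\to\infty$, and then shrink the support of $g$. This proves Eq.~(\ref{losslow}).

{\em Protocol.---}First use each box $\lceil N^{0.9}\rceil$ times on the vacuum, and count the quanta in the surviving probes. This gives estimates $\tilde z_k$ within $N^{-0.4}$ of the true values, except with a probability smaller than every power of $N$. The final estimate will be clipped, so such events are negligible. A tilde marks quantities computed from these estimates, and all controls are designed for the values $\tilde z_k$.

A round calls every box once, in a fixed order. Divide the remaining budget into independent batches of $\lceil\epsilon M\rceil$ charging rounds followed by $M=\lceil\ln^2N\rceil$ sensing rounds. Beam splitters and phase shifts can merge or split coherent states of known amplitude without loss of energy. In the charging rounds, we send vacuum probes and merge the survivors into a reservoir mode.

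Each sensing call has its own zero-energy qubit. Split a coherent probe off the reservoir and rotate it, conditioned on that qubit, to
\[
\<Q_\perp\>=\frac{\tau\tilde z_k}\gamma,\qquad\<Q\>=h\sigma^z .
\]
Here $h=h_x$ for position boxes and $h=h_p$ for momentum boxes, with
\[
h_x^2=\frac{\tau\tilde\zeta}{\gamma^2}\frac{\tilde p}{\tilde x+\tilde p},\qquad
h_p^2=\frac{\tau\tilde\zeta}{\gamma^2}\frac{\tilde x}{\tilde x+\tilde p}.
\]
If the probe survives, a controlled rotation and a phase gate decouple it from the qubit, and it is merged back into the reservoir.

The designed reservoir energy depends only on the loss pattern. Its increments are independent and bounded, with mean $\tau\tilde z_k^2/(2\gamma)-\gamma h^2/2$ per sensing call. These means sum to zero over a round. The charging rounds provide an energy of order $\epsilon M$. By Hoeffding's inequality, the reservoir runs out with probability $O(Me^{-cM})$ for some $c>0$, which is smaller than every power of $N$. Such a batch reports zero.

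As is standard in noisy metrology~\cite{UK}, we read out the phase with spin squeezing. Prepare the $nM$ qubits of each type in a permutation-symmetric state with
\[
\<\sigma^y\>=0,\qquad\<\sigma^x\>=c_M\to1,\qquad\Big\<\Big(\sum\sigma^y\Big)^2\Big\>=o(M).
\]
One-axis twisting provides such states~\cite{KU}. The two types are prepared independently. Measure $O_x$ and $O_p$, the sums of $\sigma^y$ over the qubits of each type whose probes survived.

Fix a loss pattern for which the reservoir suffices. At the design point, the surviving qubits retain their initial reduced state. Differentiating with respect to the displacement in a surviving sensing call inserts
\[
-iQ=-ih\sigma^z-i(Q-h\sigma^z).
\]
For fixed values of all $\sigma^z$, the second term produces an oscillator state orthogonal to the reference coherent state. Later unitaries preserve this orthogonality when the lost probes are included. The final reference state of the oscillators depends only on the qubits of lost probes, on which $O_x$ and $O_p$ act trivially. The second term thus contributes nothing to the derivative of their means. The first term contributes $2hc_M$ to the mean of the corresponding sum. Charging calls contribute nothing, by the same orthogonality.

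For fixed values of all $\sigma^z$, the output is a coherent state whose amplitude is linear, and whose phase is quadratic, in the displacements. The coefficients are polynomially bounded in $M$. Hence the first two derivatives of all moments used here are polynomially bounded in $M$ as well. Averaging over loss patterns gives
\begin{align*}
\E O_x&=2h_x\tau c_MnM(\bar x-\tilde x)+O(N^{-0.8}\,{\rm poly}\,M),\\
\E O_x^2&=\tau^2\Big\<\Big(\sum\sigma^y\Big)^2\Big\>+\tau\gamma nM+o(1)=\tau\gamma nM\,[1+o(1)].
\end{align*}
The analogous relations hold for $O_p$, and $\E O_xO_p=o(1)$.

Let $\hat A$ be $\tilde x\tilde p$ plus the average over batches of
\[
\frac{\tilde p\,O_x/h_x+\tilde x\,O_p/h_p}{2\tau c_MnM}.
\]
Its bias is $o(N^{-1/2})$. There are $[1-o(1)]N/[(1+\epsilon)nM]$ batches, so its variance is
\[
[1+\epsilon+o(1)]\,\frac{\gamma}{4\tau N}\Big(\frac{\tilde p^2}{h_x^2}+\frac{\tilde x^2}{h_p^2}\Big)
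=[1+\epsilon+o(1)]\,\frac{\gamma^3(\tilde x+\tilde p)^2}{4\tau^2\tilde\zeta N}.
\]
All estimates are uniform near $z$. Taking $\epsilon$ and the neighborhood small proves Eq.~(\ref{lossup}). \hfill$\square$

\end{document}
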